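\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Symplectic cuts and strong fillability of negative parabolic torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Ding and Li: for $n\le -5$, the universally tight contact structure with twisting $\pi$ on the torus bundle with monodromy $-T^n$ has no strong symplectic filling. We close up a filling by cutting its cylindrical end along a trapezoid, and apply McDuff's theorem on symplectic spheres once.
\end{abstract}

\maketitle

\section{Introduction}

Giroux \cite{G} and Honda \cite{H} classified the tight contact structures on torus bundles over the circle. The question of which of them bound symplectic $4$-manifolds has been taken up in \cite{E}, \cite{DG}, \cite{Ga}, \cite{V}, \cite{GoLi} and \cite{DL}, among other places. Here we revisit the negative parabolic bundles, where the answer changes at a particular value of the monodromy.

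Let $T^2=\R^2/\Z^2$ have coordinates $\mathbf{x}=(x,y)$. Fix $n\in\Z$ and put
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A=-T^n.$$
We write $M_n$ for the quotient of $T^2\times\R$ by $(\mathbf{x},t)\mapsto(A\mathbf{x},t-1)$, and $\Delta_\theta\subset\R^2$ for the ray spanned by $(\cos\theta,-\sin\theta)$. Take a smooth function $\phi:\R\to\R$ with $\phi'>0$ such that
\begin{equation}\label{phi}
A(\Delta_{\phi(t)})=\Delta_{\phi(t-1)}\ \text{ for all } t,\qquad
\pi\le\sup_{t\in\R}\big(\phi(t+1)-\phi(t)\big)<2\pi .
\end{equation}
The cooriented plane field
$$\ker\big(\sin\phi(t)\,\mathrm{d}x+\cos\phi(t)\,\mathrm{d}y\big)$$
then passes to $M_n$. The result is denoted by $\xi_n$; it is the universally tight contact structure with twisting $\pi$ in the $S^1$-direction. It is weakly fillable for every $n$ \cite{DG}, and Stein fillable for $n\ge-4$ (see \cite{V} and \cite{DL}). Our purpose is to reprove the main theorem of \cite{DL}.

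\begin{theorem}[Ding--Li]\label{mainthm}
The contact manifold $(M_n,\xi_n)$ has no strong symplectic filling when $n\le-5$.
\end{theorem}

We know of three earlier proofs. Ding and Li pass from $\xi_n$ to $\xi_{-4}$ by a Stein cobordism. They use open books to recognize $\xi_{-4}$ as a structure studied by Golla and Lisca \cite{GoLi}, and then appeal to the description of its minimal fillings given there. Li, Mak and Min \cite[Theorems 1.4 and 1.6, Remark 1.9]{LMM} determine which concave cycles of spheres embed in closed symplectic $4$-manifolds. To apply this to $\xi_n$, one builds a concave plumbing and identifies its contact boundary through the open books of \cite{LM} and \cite{V}. Min, Roy and Wang \cite[Theorem 1.8]{MRW} use spinal open books and the punctured holomorphic curves of \cite{LVW}, and they classify the fillings as well.

The proof below starts from the formula defining $\xi_n$. The symplectization is covered by two half-planes times $T^2$, and one symplectic cut in each chart closes up any strong filling. The cuts create two spheres, of self-intersections $-n$ and $0$, which meet twice. McDuff's theorem \cite{Mc} and one quadratic equation then give $-n\le4$. Since the cap is made from the symplectization itself, there is no contact structure to identify. Thus we need no open books, Legendrian surgery or concave neighbourhood theorem, and no information about minimal fillings. Besides McDuff's theorem, we quote only basic facts about symplectic cuts.

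\begin{remark}
The closest earlier argument is that of \cite{LMM}. The pair of spheres already occurs there and, for $n\ge-4$, in \cite{GoLi}. For spheres meeting transversely and positively, Lemma~\ref{spheres} below is contained in \cite[Theorem 1.4]{LMM}; we prove it directly. The strategy of capping a filling so as to produce a sphere of nonnegative self-intersection goes back to \cite{Mc}. Collapsing circles over the edges of a polygon is due to Lerman \cite{Le}, and was developed as boundary reduction by Symington \cite{S}. Toric pictures were used to obstruct strong fillings in \cite{Ga}, and to describe concave linear and cyclic plumbings with contact toric boundary in \cite{MNRSTW} and \cite{Ma}. What we contribute is the direct route from the definition of $\xi_n$ to the contradiction.
\end{remark}

Section 2 recalls symplectic cuts and proves the bound on pairs of spheres. Section 3 describes the symplectization of $(M_n,\xi_n)$ and proves Theorem~\ref{mainthm}.

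\section{Preliminaries}

\subsection{Symplectic cuts along a polygon}\label{cuts}

Give $T^2\times\R^2$ the coordinates $(\mathbf{x},\mathbf{p})=(x,y,p,q)$ and the symplectic form $\mathrm{d}\lambda$, where $\lambda=p\,\mathrm{d}x+q\,\mathrm{d}y$. For $G\in SL(2,\Z)$, the map
$$G_*(\mathbf{x},\mathbf{p})=\big(G\mathbf{x},(G^{-1})^{\top}\mathbf{p}\big)$$
preserves $\lambda$.

Let $P\subset\R^2$ be a Delzant polygon. That is, $P$ is compact and convex, its edges have rational slopes, and the two primitive outward normals at each vertex form a basis of $\Z^2$. In $T^2\times P$, collapse each orbit of $a\partial_x+b\partial_y$ over an edge with normal $(a,b)$, and collapse the whole torus over each vertex. The quotient is the toric manifold $X_P$. The following facts are standard; see \cite{Le}, \cite{S} or \cite[Chapters 3 and 4]{Ev}.

\begin{enumerate}
\item[(a)] $X_P$ is a symplectic $4$-manifold, with form $\mathrm{d}\lambda$ over the interior of $P$. Near a point of $\partial P$ it is the symplectic cut by the Hamiltonians $ap+bq$ of the edges through that point. In particular, the construction is local in $P$ and commutes with the maps $G_*$.
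\item[(b)] Over each edge lies an embedded symplectic sphere. The spheres over adjacent edges meet once, transversely and positively. If an edge has primitive outward normal $v$ and its two neighbours have primitive outward normals $v',v''$, then its sphere has self-intersection $s$, where $v'+v''=-sv$.
\end{enumerate}

\subsection{Symplectic spheres}

We need only the smooth content of McDuff's theorem.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{Mc}}]\label{mcduff}
Let $B$ be an embedded symplectic sphere with $B\cdot B\ge0$ in a closed connected symplectic $4$-manifold $X$. After blowing down finitely many disjoint symplectic $(-1)$-spheres in $X\setminus B$, the pair $(X,B)$ becomes either $\mathbb{CP}^2$ with a line or a conic, or an $S^2$-bundle over a closed surface with a fiber, or an $S^2$-bundle over $S^2$ with a section.
\end{theorem}

\begin{lemma}\label{spheres}
Let $B$ and $C$ be embedded symplectic spheres in a closed connected symplectic $4$-manifold $X$. If $C\cdot C=0$ and $B\cdot C=2$, then $B\cdot B\le4$.
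\end{lemma}

\begin{proof}
Suppose that $k=B\cdot B\ge5$. A line, a conic and a fiber have self-intersections $1$, $4$ and $0$, so $B$ is a section in Theorem~\ref{mcduff}. Hence $H_2(X;\Z)$ has a basis $B,F,E_1,\ldots,E_r$, where $F\cdot F=0$, $B\cdot F=1$, and the $E_i$ have square $-1$ and are orthogonal to $B$, to $F$ and to each other. Write
$$C=aB+bF-\sum m_iE_i .$$
From $B\cdot C=2$ we get $b=2-ka$, and then $C\cdot C=0$ reads
\begin{equation}\label{quadratic}
\sum m_i^2=ka^2+2ab=a(4-ka).
\end{equation}
As $k\ge5$, the right-hand side is negative for every integer $a\ne0$. So $a=0$, all the $m_i$ vanish, and $C=2F$. The adjunction formula gives $\langle c_1(X),C\rangle=2$, whence $\langle c_1(X),F\rangle=1$. This contradicts Wu's formula $\langle c_1(X),F\rangle\equiv F\cdot F\pmod 2$.
\end{proof}

\section{Universally tight negative parabolic torus bundles}

Throughout this section $k=-n\ge0$, so that
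\begin{equation}\label{gluing}
A_*(x,y,p,q)=(-x+ky,\,-y,\,-p,\,-q-kp).
\end{equation}

\subsection{The symplectization of $(M_n,\xi_n)$}

Let $S\subset T^*M_n$ be the symplectization, that is, the set of covectors defining $\xi_n$ with its coorientation. Over $T^2\times\R$ these are the covectors $p\,\mathrm{d}x+q\,\mathrm{d}y$ with
$$(p,q)=r\big(\sin\phi(t),\cos\phi(t)\big),\qquad r>0.$$
Thus $(x,y,p,q)$ are local coordinates in which the Liouville form is $\lambda$. The deck transformation lowers $t$ by $1$ and acts on these coordinates by $A_*$.

\begin{lemma}\label{charts}
$S$ is the union of two charts
$$U_1=T^2\times\{p>0\},\qquad U_2=T^2\times\{q>0\}.$$
Their overlap has two components. Over $\{p>0,\ q>0\}$ they are glued by the identity. The part of $U_1$ over $\{p>0,\ q+kp<0\}$ is glued by $A_*$ to the part of $U_2$ over $\{p<0,\ q>0\}$.
\end{lemma}

\begin{proof}
By \eqref{phi}, a finite limit of $\phi$ at $\pm\infty$ would give a ray preserved by $A$. There is no such ray, since the only eigenvalue of $A$ is $-1$. So $\phi$ is onto, and after translating $t$ we have $\phi(0)=0$. Since $A^{\pm1}(\Delta_0)=\Delta_\pi$, the numbers $\phi(\pm1)$ are odd multiples of $\pi$, and \eqref{phi} forces $\phi(\pm1)=\pm\pi$.

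Let $U_1$ be the region $0<\phi<\pi$, that is, $0<t<1$. It embeds in $S$ and misses only the hypersurface $t=0$. Let $U_2$ be the region $|\phi|<\pi/2$, which contains that hypersurface as $\{p=0\}$. The half $p>0$ of $U_2$ lies in $U_1$. The half $p<0$ has $-1<t<0$, so it is the image of a subset of $U_1$ under the deck transformation. By \eqref{gluing}, this subset is $\{p>0,\ q+kp<0\}$. Since $k\ge0$, it is disjoint from $\{p>0,\ q>0\}$. Hence $U_2$ embeds in $S$ too.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Let $(W,\omega)$ be a strong symplectic filling of $(M_n,\xi_n)$, which we may take to be connected. After replacing $\omega$ by $-\omega$ if necessary, the contact form $\alpha$ induced by the Liouville field is a section of $S$. The completion of $W$ is obtained by attaching the end $\{s\alpha:s\ge1\}\subset S$.

For $c>0$ consider the trapezoid and the square
$$P=\{0\le p\le c,\ -c-kp\le q\le c\},\qquad Q=\{|p|\le c,\ |q|\le c\};$$
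see Figure~\ref{fig}. The outward normals of $P$ are $(1,0),(0,1),(-1,0),(-k,-1)$ in cyclic order, so both polygons are Delzant.

The part of $U_1$ over $P$ and the part of $U_2$ over $Q$ agree on the overlap. On the first component, both are given by $p\le c$ and $q\le c$. On the second, the inequalities $p\le c$ and $-q-kp\le c$ for $P$ are carried by \eqref{gluing} to the inequalities $-p\le c$ and $q\le c$ for $Q$. These two parts therefore define one closed region $S_c\subset S$, which meets each ray of $S$ in a bounded initial segment.

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.15]
\fill[black!10] (0,0) rectangle (1,1);
\fill[black!30] (0,0)--(1,-2)--(1,-3)--(0,-1)--cycle;
\draw[dashed] (0,-1)--(0,1);
\draw[very thick] (0,1)--(1,1)--(1,-3)--(0,-1);
\draw[fill=white] (0,0) circle (1.6pt);
\node[above] at (0.5,1) {$C$};
\node[right] at (1,-1) {$B$};
\node[left] at (0.45,-2.1) {$C$};
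\node at (-0.8,0) {$U_1$};
\begin{scope}[shift={(5,-1)}]
\fill[black!10] (0,0) rectangle (1,1);
\fill[black!30] (-1,0) rectangle (0,1);
\draw[dashed] (-1,0)--(1,0);
\draw[very thick] (-1,0)--(-1,1)--(1,1)--(1,0);
\draw[fill=white] (0,0) circle (1.6pt);
\node[above] at (0,1) {$C$};
\node[left] at (-1,0.5) {$B$};
\node[right] at (1,0.5) {$B$};
\node at (0,-0.6) {$U_2$};
\end{scope}
\end{tikzpicture}
\caption{The region $S_c$ in the two charts, drawn for $k=2$. The light parts are glued by the identity and the dark parts by $A_*$.}
\label{fig}
\end{figure}

Since $M_n$ is compact, we can fix $c$ so large that the graph of $\alpha$ lies in the interior of $S_c$. Then
$$W_c=W\cup\big(S_c\cap\{s\alpha:s\ge1\}\big)$$
is a compact symplectic manifold with corners. Near its boundary it coincides with $T^2\times P$ in $U_1$ and with $T^2\times Q$ in $U_2$. Collapse the boundary as in Section~\ref{cuts}, using $P$ in the first chart and $Q$ in the second. By (a), the two constructions agree on the overlap. We obtain a closed connected symplectic $4$-manifold $X$.

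We now read off two spheres in $X$, using (b).
\begin{itemize}
\item The edge $p=c$ of $P$ lies entirely in $\{p>0\}$, so it gives a symplectic sphere $B\subset X$ with the same neighbourhood as in $X_P$. Its normal is $(1,0)$, and the neighbouring normals satisfy $(0,1)+(-k,-1)=-k(1,0)$. Hence $B\cdot B=k$.
\item The edge $q=c$ of $Q$ lies entirely in $\{q>0\}$, so it gives a symplectic sphere $C\subset X$ with the same neighbourhood as in $X_Q$. The neighbouring normals $(\pm1,0)$ have sum zero. Hence $C\cdot C=0$.
\item In the second chart, $B$ lies over the two edges $p=\pm c$. So it meets $C$ exactly over the two upper vertices of $Q$, and $B\cdot C=2$.
\end{itemize}
Lemma~\ref{spheres} gives $k\le4$, that is, $n\ge-4$. This proves Theorem~\ref{mainthm}. \qed

\begin{remark}
Equation \eqref{quadratic} shows where the threshold comes from. For $k=4$ it has the solution $a=1$, $m_i=0$, which is realized in $S^2\times S^2$ by a curve of bidegree $(1,2)$ and a fiber meeting it twice. The hypothesis that $W$ is a strong filling, rather than a weak one, is used to attach the end of the symplectization.
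\end{remark}

\end{document}
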